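\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The squeezing function of a product]{The squeezing function of a product: sharp bounds, rigidity, and the failure of the product formula}
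\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the squeezing function of any bounded domain that is biholomorphic to a product of $m$ complex manifolds is at most $1/\sqrt{m}$, with equality at some point only for a product of balls. This removes all the hypotheses from a theorem of Bharali--Borah--Gorai. It follows from an exact product formula for an infinitesimal version of the squeezing function. We then show that the same formula fails for the squeezing function itself, by the largest possible margin: there are $m$ pointed pseudoconvex domains whose squeezing functions are all arbitrarily close to $0$, while that of their product is arbitrarily close to $1/\sqrt{m}$. Finally, we show that a factor of a holomorphic homogeneous regular domain need not be holomorphic homogeneous regular.
\end{abstract}

\keywords{Squeezing function, product domains, holomorphic homogeneous regular domains}
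\subjclass[2020]{Primary: 32F45, 32H02; Secondary: 32E30, 32Q28}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\B^n$ be the Euclidean unit ball in $\C^n$ and write $\D:=\B^1$. For a bounded domain $D\subset\C^n$ and $z\in D$, the \emph{squeezing function} is
\[
 s_D(z):=\sup\{r>0 : r\B^n\subset F(D)\text{ for some injective holomorphic }F:D\to\B^n\text{ with }F(z)=0\}.
\]
This biholomorphic invariant is due to Deng--Guan--Zhang \cite{DGZ}, following Liu--Sun--Yau \cite{LSY} and Yeung \cite{Y}. Our subject is its behaviour under Cartesian products.

Let $D=D_1\times\dots\times D_m$ and $z=(z_1,\dots,z_m)$. Taking products of suitably scaled embeddings gives the well-known estimate (see \cite[Section~4]{BBG})
\begin{equation}\label{E:lower}
 s_D(z)\,\geq\,\Big(\sum\nolimits_{j=1}^m s_{D_j}(z_j)^{-2}\Big)^{-1/2}.
\end{equation}
Equality in \eqref{E:lower} will be called the \emph{product formula}. It holds for polydiscs (Alexander \cite{A}), for products of classical Cartan domains (Kubota \cite{K}), and for products of arbitrary bounded symmetric domains (Bharali--Borah--Gorai \cite{BBG}). Versions of \eqref{E:lower} with the polydisc as target, and some products of planar domains, are studied in \cite{GP,GK}. The best upper bound for general products that we know of is the following.

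\begin{result}[paraphrasing {\cite[Theorem~1.1]{BBG}}]\label{R:BBG}
Let $D$ be a bounded pseudoconvex domain and let $m\geq2$. Then $s_D\leq1/\sqrt m$ in each of the following cases:
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
 \item $D$ is contractible and is biholomorphic to a product of at least $m$ irreducible domains;
 \item $D$ is biholomorphic to a product of $m$ domains, each of dimension at least $2$.
\end{enumerate}
\end{result}

\subsection{Upper bounds}
The hypotheses of Result~\ref{R:BBG} serve to provide proper holomorphic discs in the factors. Our first theorem shows that none of them is needed, and identifies the extremal domains. Throughout, complex manifolds are connected and have positive dimension.

\begin{theorem}\label{T:main}
Let $D\subset\C^n$ be a bounded domain that is biholomorphic to a product $M_1\times\dots\times M_m$ of complex manifolds. Then $s_D(z)\leq1/\sqrt m$ for every $z\in D$. Equality holds at some point if and only if each $M_j$ is biholomorphic to a ball.
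\end{theorem}

We deduce this from an identity. Given an $n$-dimensional complex manifold $M$ and $z\in M$, let $\sigma_M(z)$ be the supremum of all $r\geq0$ for which there are holomorphic maps
\begin{equation}\label{E:sigma}
 G:\B^n\to M,\quad F:M\to\B^n,\quad\text{with}\quad G(0)=z,\ \ F(z)=0,\ \ (F\circ G)'(0)=rI.
\end{equation}
Neither map has to be injective. For a hyperbolic Riemann surface, $\sigma_M$ is the ratio of the Carath\'eodory metric to the Poincar\'e metric. In general it is an operator analogue of the quotient of intrinsic volumes considered by Graham--Wu \cite{GW}. The Schwarz lemma gives $\sigma_M\leq1$. If $D$ is a bounded domain, the choice $G(x)=F^{-1}(rx)$ gives $s_D\leq\sigma_D$.

\begin{theorem}\label{T:sigma}
Let $M=M_1\times\dots\times M_m$ be a product of complex manifolds and let $z=(z_1,\dots,z_m)\in M$. Then, with the convention $0^{-2}=+\infty$,
\[
 \sigma_M(z)^{-2}\,=\,\sum\nolimits_{j=1}^m\sigma_{M_j}(z_j)^{-2}.
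\]
In particular, if $D=D_1\times\dots\times D_m$ is a product of bounded domains, then
\begin{equation}\label{E:two_sided}
 \Big(\sum\nolimits_{j=1}^m s_{D_j}(z_j)^{-2}\Big)^{-1/2}\leq\,s_D(z)\,\leq\,
 \Big(\sum\nolimits_{j=1}^m \sigma_{D_j}(z_j)^{-2}\Big)^{-1/2}\leq\,\frac1{\sqrt m}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{E:two_sided}, the product formula holds whenever $s_{D_j}(z_j)=\sigma_{D_j}(z_j)$ for all $j$. This is the case at the origin of a bounded balanced pseudoconvex domain (Lemma~\ref{L:balanced}), and hence at every point of a bounded symmetric domain.
\end{remark}

\subsection{Optimality}
It is natural to hope that $\sigma_{D_j}$ can be replaced by $s_{D_j}$ in \eqref{E:two_sided}, which would give the product formula in general. Failing that, one might expect a product of badly squeezed domains to be badly squeezed. Both expectations are false.

\begin{theorem}\label{T:optimal}
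Let $m\geq2$.
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
 \item For every $\eta>0$, there are bounded pseudoconvex domains $D_1,\dots,D_{m-1}\subset\C$ and $D_m\subset\C^2$, and points $z_j\in D_j$, such that
 \[
  s_{D_j}(z_j)<\eta\ \text{ for every $j$},\qquad\text{but}\qquad
  s_{D_1\times\dots\times D_m}(z_1,\dots,z_m)>\frac1{\sqrt m}-\eta.
 \]
 \item For any $a_1,\dots,a_m\in(0,1]$, there are bounded pseudoconvex domains $D_j\subset\C^2$ and points $z_j\in D_j$ such that $s_{D_j}(z_j)=a_j$ and equality holds in \eqref{E:lower}.
\end{enumerate}
\end{theorem}

Thus, for any $a_1,\dots,a_m\in(0,1]$, as we range over all products $D$ of $m$ pointed bounded domains,
\begin{align*}
 \sup\{s_D(z): s_{D_j}(z_j)\leq a_j\ \forall j\}&=1/\sqrt m,\\
 \min\{s_D(z): s_{D_j}(z_j)\geq a_j\ \forall j\}&=\big(a_1^{-2}+\dots+a_m^{-2}\big)^{-1/2}.
\end{align*}
So the two outer bounds in \eqref{E:two_sided} are the best bounds that depend monotonically on the squeezing functions of the factors.

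\begin{remark}
Part~$(b)$ is elementary. Part~$(a)$ uses two different ways of making a squeezing function small. The planar factors exploit the difference between bounded and bounded univalent functions, which goes back to Ahlfors--Beurling \cite{AB}. The last factor exploits a topological obstruction in complex dimension two. We do not know whether all $m$ factors can be taken to be planar.
\end{remark}

A domain $D$ is \emph{holomorphic homogeneous regular} if $\inf_Ds_D>0$. By \eqref{E:lower}, this property passes from factors to products. By Theorem~\ref{T:sigma}, each factor $D_j$ of a product with this property satisfies $\inf\sigma_{D_j}>0$. The property itself, however, does not pass to factors. The domain below is biholomorphic to a bounded one via $z\mapsto1/(4z)$.

\begin{theorem}\label{T:HHR}
Let $\Omega:=\{z\in\C:\dist(z,\Z)>1/4\}$. Then $\Omega$ is not holomorphic homogeneous regular, but $\Omega\times\D$ is.
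\end{theorem}

Section~\ref{S:stein} contains the material on Stein domains in $\PP^2$ needed for Theorem~\ref{T:optimal}, and Section~\ref{S:lemmas} contains some complex-analytic lemmas. The theorems are proved in Sections~\ref{S:upper}--\ref{S:HHR}.

\section{Essential results on Stein domains in the projective plane}\label{S:stein}

We rely on the following existence theorem; see also the earlier work of Nemirovski \cite{N}.

\begin{result}[Forstneri\v{c}, a case of {\cite[Proposition~1.4]{F1}}]\label{R:surface}
There is a smoothly embedded closed connected oriented real surface $S\subset\PP^2$ that is homologous to a projective line and has a basis of Stein neighbourhoods.
\end{result}

Fix such an $S$ and a Stein domain $Y\subset\PP^2$ containing it. The surface $S$ has self-intersection number $1$ and meets every projective line. The proof of the next lemma adapts the classical factorisation of birational morphisms of surfaces (see \cite[Chapter~II]{Be}).

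\begin{lemma}\label{L:obstruction}
Let $X\subset\PP^2$ be a domain containing $S$ and let $Z\subsetneq X$ be an analytic subset. Then there is no bounded injective holomorphic map $X\setminus Z\to\C^2$.
\end{lemma}
\begin{proof}
Suppose $F$ is such a map. By Riemann's theorem, it extends holomorphically to $X$. Fix an open set $X'$ with $S\subset X'\Subset X$. Let $E_1,\dots,E_p$ be the irreducible components of the critical set of $F$ that meet $X'$; these are curves.

If $\pi:W\to\C^2$ is a finite composition of point blow-ups, then $F_W:=\pi^{-1}\circ F$ is a meromorphic map, holomorphic outside a discrete set $A_W\subset X$. Its critical points are critical points of $F$. Suppose $F_W$ maps some $E_i\setminus A_W$ to a point, and blow up that point. By the chain rule, this strictly lowers the vanishing order of the Jacobian of $F_W$ along $E_i$, and it does not raise the order along any other $E_j$. After finitely many steps, therefore, $F_W$ contracts none of $E_1,\dots,E_p$.

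Then $F_W$ has discrete fibres in $X'\setminus A_W$, so it is an open map there. It is also injective on a dense open subset. An open continuous map with this property is injective: if disjoint open sets had overlapping images, so would their intersections with the dense open subset. Hence $F_W$ maps $X'\setminus A_W$ biholomorphically onto an open subset of $W$.

After a small isotopy, $S$ avoids the finite set $A_W\cap X'$. Then $F_W(S)$ is a closed oriented surface in $W$ with self-intersection number $1$. But $H_2(W;\Z)$ is generated by mutually orthogonal classes of square $-1$. This is a contradiction.
\end{proof}

We now introduce some model objects. In $\C^2$, with coordinates $u=(u_1,u_2)$, let $e_1:=(1,0)$ and
\[
 B:=\{u:\|u-e_1\|<1\}=\{u:\|u\|^2<2\re u_1\}.
\]
Note that $\re(1/u_1)\geq1/2$ on $\ov B\setminus\{0\}$. Given $\eps>0$, put
\begin{equation}\label{E:models}
 \theta(u):=\frac{u_1}{u_1+\eps},\qquad
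 \xi:=-u_1\Big(u_1\frac{\partial}{\partial u_1}+u_2\frac{\partial}{\partial u_2}\Big),\qquad
 \psi_t(u):=\frac{u}{1+tu_1}.
\end{equation}
Then $\psi_t$ is the flow of $\xi$. Let $\Theta:=\{\lambda\in\C:|\lambda-\frac12|\leq\frac12\}$, so that $\Theta\setminus\{0\}=\{\re(1/\lambda)\geq1\}$. For $u\in\ov B$ and $\re t\geq0$, we have
\begin{equation}\label{E:model_est}
 \psi_t(u)\in\ov B,\qquad\theta(u)\in\Theta,\qquad|\theta(\psi_t(u))|\leq\frac1{1+\eps\re t}.
\end{equation}
Indeed, the first assertion amounts to $\|u\|^2\leq2\re u_1+2|u_1|^2\re t$. The other two follow from the identity $1/\theta(\psi_t(u))=1+\eps t+\eps/u_1$ for $u\neq0$.

The next proposition transplants $\theta$ and $\xi$ to $Y$. We use Cartan's Theorem~A and the Oka--Weil theorem for sections of vector bundles in their standard forms; see \cite[Chapter~2]{F2}.

\begin{proposition}\label{P:data}
There are a line $L\subset\PP^2$, affine coordinates $u$ on $\PP^2\setminus L$ in which $\ov B\subset Y$, a function $g\in\hol(Y)$ with zero set $Z$, and compact sets $K_0,K\subset Y$ with the following properties. Here $\ell$ denotes the projective line $\{u_1=0\}$.
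\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
 \item $Z\supset(L\cup\ell)\cap Y$ and $Z\cap\ov B=\{0\}$. The map $gu$ extends holomorphically to $Y$ and vanishes on $\ell\cap Y$.
 \item $K$ is $\hol(Y)$-convex, $K\subset K_0\cup\ov B\cup\ell$, and $S\cup\ov B$ lies in one connected component of $K$.
 \item For each $\eps>0$, there are $\varphi_\nu\in\hol(Y)$ and holomorphic vector fields $\xi_\nu$ on $Y$ vanishing on $Z$ such that, writing $\theta_\nu:=ge^{\varphi_\nu}$, as $\nu\to\infty$,
 \begin{align*}
  &\theta_\nu\to\theta,\quad\xi_\nu\to\xi&&\text{uniformly on a neighbourhood of $\ov B$},\\
  &\theta_\nu\to0,\quad\theta_\nu u\to0,\quad\xi_\nu\to0&&\text{uniformly on a neighbourhood of $K_0$}.
 \end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K_0$ be the $\hol(Y)$-hull of $S$ and let $\ell$ be any projective line. Pick a component of $\ell\cap Y$ that meets $S$. It is a closed complex curve in the Stein manifold $Y$, hence is non-compact. So it contains a point $b\notin K_0$ and an arc $\gamma$ joining $b$ to $S$. Choose a line $L$ not containing $b$, and affine coordinates $u$ on $\PP^2\setminus L$ with $u(b)=0$ and $\ell=\{u_1=0\}$.

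By Theorem~A, there is a function $g\in\hol(Y)$ that vanishes on $(L\cup\ell)\cap Y$ and generates the ideal of $\ell$ at $b$. As $u$ has a simple pole along $L$, the map $gu$ is holomorphic on $Y$, and it vanishes on $\ell\cap Y$.

The set $K_0\cup\{b\}$ is $\hol(Y)$-convex. It therefore has a Stein neighbourhood $N_0\sqcup N_b$ that is Runge in $Y$, where $K_0\subset N_0$, $b\in N_b\subset Y\setminus L$, and $g/u_1$ has no zeros in $N_b$. After multiplying $u$ by a large constant, we have $\ov B\subset N_b$. This gives~$(a)$. Moreover, $K_0\cup\ov B$ is holomorphically convex in $N_0\sqcup N_b$, hence in $Y$.

Let $K$ be the $\hol(Y)$-hull of the connected set $S\cup\gamma\cup\ov B$. Given $p\in Y\setminus(K_0\cup\ov B\cup\ell)$, choose $f_0,f_1\in\hol(Y)$ with $f_0(p)=f_1(p)=1$, with $f_0=0$ on $\ell\cap Y$, and with $|f_1|<1$ on $K_0\cup\ov B$. The functions $f_0f_1^N$, for large $N$, show that $p\notin K$. This gives~$(b)$.

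Near $\ov B$, the vector field $\xi/g$ is holomorphic and the function $\theta/g$ has a holomorphic logarithm. Apply the Oka--Weil theorem on a small $\hol(Y)$-convex compact neighbourhood of $K_0\cup\ov B$. We get $\varphi_\nu\in\hol(Y)$ within $1/\nu$ of $\log(\theta/g)$ near $\ov B$ and within $1/\nu$ of $-\nu$ near $K_0$. We also get holomorphic vector fields $\xi^*_\nu$ on $Y$ that converge to $\xi/g$ near $\ov B$ and to $0$ near $K_0$. Taking $\xi_\nu:=g\xi_\nu^*$ gives~$(c)$.
\end{proof}

\section{Complex-analytic lemmas}\label{S:lemmas}

We shall often use this standard form of the theorems of Hurwitz and Rouch\'e.

\begin{result}\label{R:Hurwitz}
Let $U_1\subset U_2\subset\cdots$ be domains in $\C^n$ with union $U$. Let $H_\nu:U_\nu\to\C^n$ be injective holomorphic maps converging locally uniformly on $U$ to a map $H$ with $\det H'\not\equiv0$. Then $H$ is injective, and each compact subset of $H(U)$ lies in $H_\nu(U_\nu)$ for all large $\nu$.
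\end{result}

For a complex manifold $M$ and $z\in M$, let $\mathcal R(M,z)$ be the set of compactly supported Borel probability measures $\mu$ on $M$ such that $\int h\,d\mu=h(z)$ for all $h\in\hol(M)$. The next lemma converts an $L^2$ bound into a uniform bound with no loss in the derivative. Its first step is the duality between representing measures and pluriharmonic majorants that is familiar from Lumer's Hardy spaces (see \cite{R}).

\begin{lemma}\label{L:majorant}
Let $f:M\to\C^N$ be holomorphic with $f(z)=0$, and let $a>0$. Suppose $\int\|f\|^2d\mu\leq a^2$ for all $\mu\in\mathcal R(M,z)$. Then there is a holomorphic map $\widetilde f:M\to\B^N$ with $\widetilde f(z)=0$ and $\widetilde f{}'(z)=f'(z)/a$.
\end{lemma}
\begin{proof}
Let $E\subset M$ be a compact set containing $z$. For a continuous real function $\phi$ on $E$, put
\[
 p(\phi):=\inf\{\re h(z):h\in\hol(M),\ \re h\geq\phi\text{ on }E\}.
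\]
Then $p$ is sublinear and $\phi(z)\leq p(\phi)\leq\max_E\phi$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\leq p$ with $\Lambda(\|f\|^2)=p(\|f\|^2)$. Since $\Lambda(\phi)\leq\max_E\phi$ for all $\phi$, it is given by a probability measure on $E$. Since $p(\pm\re h)=\pm\re h(z)$ for $h\in\hol(M)$, this measure belongs to $\mathcal R(M,z)$. Hence $p(\|f\|^2)\leq a^2$.

Now let $\{E_\nu\}$ be an exhaustion of $M$ by compact neighbourhoods of $z$, and let $a_\nu:=a+1/\nu$. By the above, after adding constants, we obtain $h_\nu\in\hol(M)$ with $h_\nu(z)=a_\nu^2$ and $\re h_\nu\geq\|f\|^2$ on $E_\nu$. On $E_\nu$ we have
\[
 |a_\nu^2+h_\nu|\,\geq\,a_\nu^2+\|f\|^2\,\geq\,2a_\nu\|f\|.
\]
So $2a_\nu f/(a_\nu^2+h_\nu)$ is holomorphic and of norm at most $1$ on the interior of $E_\nu$. It vanishes at $z$, where its derivative is $f'(z)/a_\nu$. Let $\widetilde f$ be a subsequential limit of these maps. By the maximum principle, $\widetilde f(M)\subset\B^N$.
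\end{proof}

\begin{lemma}\label{L:balanced}
Let $D\subset\C^n$ be a bounded balanced pseudoconvex domain. Then $s_D(0)=\sigma_D(0)$, and this number is the supremum of all $r$ such that $r\B^n\subset T(D)\subset\B^n$ for some linear map $T$.
\end{lemma}
\begin{proof}
Let $F,G$ satisfy \eqref{E:sigma} with $z=0$ and $r>0$, and let $T:=F'(0)$. The Schwarz lemma for balanced pseudoconvex domains (see \cite{JP}) gives $T(D)\subset\B^n$ and $G'(0)(\B^n)\subset D$. Hence $r\B^n\subset T(D)$. So the stated supremum is at least $\sigma_D(0)$. It is clearly at most $s_D(0)$, and $s_D(0)\leq\sigma_D(0)$.
\end{proof}

The last lemma is our tool for estimating the squeezing functions of planar domains from above.

\begin{lemma}\label{L:planar}
Let $U\subsetneq\C$ be a domain and let $f:U\to\D$ be injective and holomorphic.
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
 \item If $f(z)=0$ and $r\D\subset f(U)$, then $r\leq4\dist(z,\partial U)\,|f'(z)|$.
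 \item Let $0<\kappa<1$ and $A:=\{1-\kappa<|\zeta|<1\}$. Let $\chi_j:A\to U$ be injective holomorphic maps with pairwise disjoint images, and let $\gamma_j:=\chi_j(\{|\zeta|=1-\kappa/2\})$. Then
 \[
  \sum\nolimits_j\big(\diam f(\gamma_j)\big)^2\,\leq\,4\pi^2/\kappa^2.
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
Part~$(a)$ is the Koebe one-quarter theorem applied to $f^{-1}$ on $r\D$. For~$(b)$, let $b_j$ be the area of $f(\chi_j(A))$, so that $\sum_jb_j\leq\pi$. The sub-mean-value inequality gives $|(f\circ\chi_j)'|^2\leq4b_j/(\pi\kappa^2)$ on the circle $|\zeta|=1-\kappa/2$. Hence $(\diam f(\gamma_j))^2\leq4\pi b_j/\kappa^2$.
\end{proof}

\section{The proofs of Theorems~\ref{T:main} and~\ref{T:sigma}}\label{S:upper}

The orthogonality argument below descends from those of \cite{A}, \cite{K} and \cite[Proposition~3.1]{BBG}, with representing measures in place of the boundaries of discs. Write $n_j:=\dim M_j$ and $n:=\sum_jn_j$.

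\begin{proof}[The proof of Theorem~\ref{T:sigma}]
Suppose $F_j,G_j$ satisfy \eqref{E:sigma} for $(M_j,z_j)$ with constants $r_j>0$. Let $r:=(\sum_jr_j^{-2})^{-1/2}$. The product of the maps $(r/r_j)F_j$ sends $M$ into $\B^n$, and the product of the maps $G_j$ is defined on $\prod_j\B^{n_j}\supset\B^n$. This pair satisfies \eqref{E:sigma} for $(M,z)$ with constant $r$. Hence $\sigma_M(z)^{-2}\leq\sum_j\sigma_{M_j}(z_j)^{-2}$.

Conversely, suppose $F,G$ satisfy \eqref{E:sigma} for $(M,z)$ with $r>0$. Then $F'(z)$ and $G'(0)$ are invertible. Define $f_j:M_j\to\B^n$ and $a_j$ by
\[
 f_j(x):=F(z_1,\dots,z_{j-1},x,z_{j+1},\dots,z_m),\qquad
 a_j^2:=\sup_{\mu\in\mathcal R(M_j,z_j)}\int\|f_j\|^2d\mu.
\]
Averaging over a small circle in a coordinate chart shows that $a_j>0$.

Take any $\mu_j\in\mathcal R(M_j,z_j)$, and let $\mu$ be their product. Integrating $F$ over all the variables but the $j$-th yields $f_j$, and $\int f_j\,d\mu_j=0$. Thus, in $L^2(\mu;\C^n)$, the maps $f_j$ are mutually orthogonal and $F-f_j$ is orthogonal to $f_j$. Bessel's inequality gives $\sum_j\int\|f_j\|^2d\mu_j\leq\int\|F\|^2d\mu\leq1$. As the $\mu_j$ are arbitrary,
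\begin{equation}\label{E:sum}
 a_1^2+\dots+a_m^2\,\leq\,1.
\end{equation}

Let $\widetilde f_j:M_j\to\B^n$ be the map given by Lemma~\ref{L:majorant} for $f_j$ and $a_j$. Choose a linear isometry $V_j$ of $\C^{n_j}$ onto $G'(0)^{-1}(T_{z_j}M_j)\subset\C^n$, and let $\pi_j:M\to M_j$ be the projection. Put
\[
 G_j:=\pi_j\circ G\circ V_j:\B^{n_j}\to M_j,\qquad F_j:=V_j^*\circ\widetilde f_j:M_j\to\B^{n_j}.
\]
Since $G'(0)V_j$ takes values in $T_{z_j}M_j$, we have
\[
 (F_j\circ G_j)'(0)=a_j^{-1}V_j^*F'(z)G'(0)V_j=(r/a_j)I.
\]
So $\sigma_{M_j}(z_j)\geq r/a_j$, and \eqref{E:sum} gives $\sum_j\sigma_{M_j}(z_j)^{-2}\leq r^{-2}$. This proves the identity. The chain \eqref{E:two_sided} now follows from \eqref{E:lower}, $s_D\leq\sigma_D$ and $\sigma_{D_j}\leq1$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
Identify $D$ with $M_1\times\dots\times M_m$. By Theorem~\ref{T:sigma}, $s_D\leq\sigma_D\leq1/\sqrt m$. If each $M_j$ is a ball, then equality holds by \eqref{E:lower}.

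Suppose $s_D(z)=1/\sqrt m$. Then $\sigma_{M_j}(z_j)=1$ for every $j$. Let $\mathcal B:=\prod_j\B^{n_j}$. Taking products of nearly extremal maps, we get holomorphic product maps $F_\nu:D\to\mathcal B$ and $G_\nu:\mathcal B\to D$ with $F_\nu(z)=0$, $G_\nu(0)=z$ and $(F_\nu\circ G_\nu)'(0)\to I$. By Montel's theorem and Cartan's uniqueness theorem, $F_\nu\circ G_\nu$ converges to the identity. In particular, on any given relatively compact subdomain of $\mathcal B$, the map $G_\nu$ is injective for large $\nu$.

Pass to a subsequence along which $F_\nu\to F$ and $G_\nu\to G$, where $F:D\to\mathcal B$ and $G:\mathcal B\to\C^n$. Then $F'(z)G'(0)=I$. By Result~\ref{R:Hurwitz}, $G(\mathcal B)$ is an open subset of $D$, and so $F\circ G$ is the identity. Then $G\circ F$ is the identity on $G(\mathcal B)$, hence on $D$. Thus $F$ is a biholomorphism. Being a product map, it maps each $M_j$ biholomorphically onto $\B^{n_j}$.
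\end{proof}

\section{The proof of Theorem~\ref{T:optimal}}\label{S:optimal}

We first construct the planar factors.

\begin{proposition}\label{P:planar}
Let $0<\eps<1/4$. There are a bounded domain $P\subset\C$ and a function $\tau$, holomorphic near $\ov P$, such that:
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
 \item $(1-\eps)\D\subset P$, and $|\tau|\leq2\eps$ on $(1-\eps)\D$;
 \item $\re\tau(z)\geq0$ and $|z|\leq(1+\eps)(1+\eps\re\tau(z))$ for all $z\in\ov P$;
 \item $s_P(0)\leq5\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa:=\eps^3/4$. Let $N$ be so large that $(1-\eps)^N<\kappa$ and $(1+\eps)^N\geq3$, and put
\[
 P:=\{z:|z|<1/\eps,\ |z^N-1|>1-\kappa\},\qquad
 \tau(z):=\eps+\frac2{\eps^2}\cdot\frac{z^N}{z^N-1}.
\]
The maps $\chi_j(\zeta):=e^{2\pi ij/N}(1+\zeta)^{1/N}$, $1\leq j\leq N$, are injective on $\D$ and have disjoint images, contained in $\{0<|z|<1+\eps\}$. The domain $P$ is the disc $\eps^{-1}\D$ with the $N$ closed Jordan domains $\chi_j((1-\kappa)\ov\D)$ removed.

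If $|z|<1-\eps$, then $|z^N|<\kappa$ and $|z^N/(z^N-1)|\leq2\kappa$, which gives~$(a)$. On $\ov P$, the real part of $z^N/(z^N-1)=1+1/(z^N-1)$ is at least $-2\kappa$, so $\re\tau\geq0$. If also $|z|\geq1+\eps$, that real part is at least $1/2$, so $\eps\re\tau(z)\geq1/\eps\geq|z|$. This gives~$(b)$.

Let $f:P\to\D$ be injective and holomorphic with $f(0)=0$, and let $\gamma_j$ be as in Lemma~\ref{L:planar}. Pick $p_j\in\gamma_j$. For $1+\eps<R<1/\eps$, Cauchy's formula gives
\[
 2\pi i\,f'(0)=\oint_{|z|=R}\frac{f(z)}{z^2}\,dz-\sum_{j=1}^N\oint_{\gamma_j}\frac{f(z)-f(p_j)}{z^2}\,dz.
\]
On $\gamma_j$ we have $|z|\geq\kappa/2$, and the length of $\gamma_j$ is at most $8\pi/(\kappa N)$. Let $R\to1/\eps$, and use Lemma~\ref{L:planar}-$(b)$ with the Cauchy--Schwarz inequality. We get
\[
 |f'(0)|\,\leq\,\eps+\frac{16}{\kappa^3N}\sum_{j=1}^N\diam f(\gamma_j)\,\leq\,\eps+\frac{32\pi}{\kappa^4\sqrt N}.
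\]
As $1\notin P$, Lemma~\ref{L:planar}-$(a)$ gives~$(c)$ once $N$ is large enough.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:optimal}-$(a)$]
Let $k:=m-1$ and $\mathcal B:=\D^k\times\B^2$. Fix $\eps\in(0,1/4)$. Let $P,\tau$ be as in Proposition~\ref{P:planar}, and adopt the notation of Proposition~\ref{P:data} with the same $\eps$. We shall embed the product of $P^k$ with a subdomain of $Y\setminus Z$ into $(1+\eps)\mathcal B$ in two stages. In the first, the last factor is used to compress the planar ones. In the second, the roles are reversed.

\smallskip
\noindent\emph{Step 1: Compressing the planar factors.}
For $z=(z_1,\dots,z_k)$ near $\ov P{}^k$, let $t(z):=\sum_j\tau(z_j)$. For $y\in Y$, let $y_\nu(z,y)$ be the image of $y$ under the time-one flow of $t(z)\xi_\nu$. Put
\[
 \mathcal A_\nu(z,y):=\big((1+\eps)^{-2}\,\theta_\nu(y_\nu(z,y))\,z,\ y_\nu(z,y)\big)\in\C^k\times Y.
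\]
This map is holomorphic on the open set where the flow exists.

Since $\xi_\nu$ vanishes on $Z$, a trajectory that starts off $Z$ stays off $Z$. So if $y\notin Z$, then $\theta_\nu(y_\nu)\neq0$. In that case $\mathcal A_\nu(z,y)$ determines first $z$ and then, by the injectivity of flows, $y$. Thus $\mathcal A_\nu$ is injective on $\{y\notin Z\}$ and maps this set into $\C^k\times(Y\setminus Z)$.

The function $t$ is bounded on $\ov P{}^k$ and has non-negative real part there. By \eqref{E:model_est}, the trajectories of $t(z)\xi$ that start in $\ov B$ remain in $\ov B$. Proposition~\ref{P:data}-$(c)$ and the continuous dependence of flows on vector fields now show that, for large $\nu$, $\mathcal A_\nu$ is defined on the three sets below, and that:
\begin{itemize}[leftmargin=22pt]
 \item on $\ov P{}^k\times\ov B$, it converges uniformly to
 \[
  \mathcal A(z,u):=\big((1+\eps)^{-2}\,\theta(\psi_{t(z)}(u))\,z,\ \psi_{t(z)}(u)\big);
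 \]
 \item on $\ov P{}^k\times K_0$, it converges uniformly to $(z,y)\mapsto(0,y)$;
 \item on $\ov P{}^k\times(\ell\cap Y)$, it equals $(z,y)\mapsto(0,y)$.
\end{itemize}
As $\re t(z)\geq\re\tau(z_j)$ for each $j$, Proposition~\ref{P:planar}-$(b)$ and \eqref{E:model_est} give
\begin{equation}\label{E:range}
 \mathcal A(\ov P{}^k\times\ov B)\,\subset\,\big((1+\eps)^{-1}\ov\D\big)^k\times\ov B.
\end{equation}

\smallskip
\noindent\emph{Step 2: Compressing the last factor.}
Let
\[
 \alpha(\lambda,v):=\frac{\lambda v}{\lambda+(1-\lambda)v},\qquad
 \beta(\lambda,v):=\frac{v}{\lambda v+\eps(\lambda+(1-\lambda)v)},
\]
and let $O\subset\C^2$ be the open set on which $v$ and both denominators are non-zero. On $O$ we have
\begin{equation}\label{E:ab}
 \lambda\beta=\frac{\alpha}{\alpha+\eps},\qquad\text{and}\qquad
 \frac1\alpha=\frac1v+\frac1\lambda-1\quad\text{if $\lambda\neq0$}.
\end{equation}

Suppose $\lambda\in\Theta$ and $|v-1|<1$. If $\lambda=0$, the denominators are $v$ and $\eps v$. If $\lambda\neq0$, they are $\lambda vw$ and $\lambda v(1+\eps w)$, where $w:=1/v+1/\lambda-1$ has real part greater than $1/2$. In both cases, therefore,
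\begin{equation}\label{E:ab_est}
 (\lambda,v)\in O,\qquad|1-\alpha|\leq1,\qquad|\lambda\beta|\leq1.
\end{equation}

For $(x,y)\in\C^k\times Y$ with $(\theta_\nu(y),1-x_1)\in O$, define
\[
 \mathcal T_\nu(x,y):=\big(1-\alpha,\ x_2,\dots,x_k,\ \beta\,\theta_\nu(y)\,(u(y)-e_1)\big)\in\C^k\times\C^2,
\]
where $\alpha$ and $\beta$ are evaluated at $(\theta_\nu(y),1-x_1)$. This map is holomorphic, even at points of $L$, because $\theta_\nu u$ is holomorphic on $Y$.

It is injective on $\{y\notin Z\}$. Indeed, there $\alpha\neq0$, and by \eqref{E:ab} the first component determines the non-zero number $\beta\,\theta_\nu(y)$. The last component then determines $u(y)$, and hence $y$. The second identity in \eqref{E:ab} then determines $x_1$.

Let $\mathcal T$ be given on $\D^k\times\ov B$ by the same formula, with $\theta$ in place of $\theta_\nu$. By \eqref{E:model_est} and \eqref{E:ab_est}, it is well defined and takes values in $\ov{\mathcal B}$.

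\smallskip
\noindent\emph{Step 3: The embedding.}
Let $\Phi_\nu:=\mathcal T_\nu\circ\mathcal A_\nu$ and $\Phi:=\mathcal T\circ\mathcal A$. By Step~1, \eqref{E:range}, \eqref{E:ab_est} and Proposition~\ref{P:data}, the map $\Phi_\nu$ is defined on the three sets listed in Step~1 when $\nu$ is large. It converges uniformly to $\Phi$ on $\ov P{}^k\times\ov B$. On the other two sets, it converges uniformly to the constant $(1,0,\dots,0)\in\ov{\mathcal B}$. These three sets cover $\ov P{}^k\times K$. We may thus fix $\nu$ so that
\begin{equation}\label{E:close}
 \Phi_\nu(\ov P{}^k\times K)\subset(1+\eps)\mathcal B,\qquad
 \|\Phi_\nu-\Phi\|<\eps\ \text{ on }\ov P{}^k\times\ov B.
\end{equation}

Being $\hol(Y)$-convex, $K$ has a basis of Stein neighbourhoods. Taking a component of a small one, we get a Stein domain $X\Subset Y$ containing $S\cup\ov B$ such that $\Phi_\nu$ is defined on $P^k\times X$ and maps it into $(1+\eps)\mathcal B$. Let $Q_\infty:=X\setminus Z$. This is an unbounded pseudoconvex domain in $\PP^2\setminus L=\C^2$ that contains $B$. By Steps~1 and~2, $\Phi_\nu$ is injective on $P^k\times Q_\infty$.

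\smallskip
\noindent\emph{Step 4: The last factor.}
For integers $\rho\geq3$, let $Q_\rho$ be the component of $Q_\infty\cap\rho\B^2$ that contains $B$. These are bounded pseudoconvex domains that increase to $Q_\infty$. We claim that $s_{Q_\rho}(e_1)\to0$ as $\rho\to\infty$.

If not, there are $r>0$ and, for infinitely many $\rho$, injective holomorphic maps $F_\rho:Q_\rho\to\B^2$ with $F_\rho(e_1)=0$ and $r\B^2\subset F_\rho(Q_\rho)$. The map $(g,gu)$ is a bounded holomorphic immersion of $Q_\infty$ into $\C^3$. Cauchy's estimates for $(g,gu)\circ F_\rho^{-1}$ on $r\B^2$ therefore show that the matrices $F_\rho'(e_1)^{-1}$ are uniformly bounded. By Montel's theorem and Result~\ref{R:Hurwitz}, a subsequence of $\{F_\rho\}$ converges to a bounded injective holomorphic map $Q_\infty\to\C^2$. This contradicts Lemma~\ref{L:obstruction}.

Fix $\rho$ so that $Q:=Q_\rho$ satisfies $s_Q(e_1)<\eps$.

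\smallskip
\noindent\emph{Step 5: Conclusion.}
Now let $\eps\to0$ along a sequence, making the above choices for each $\eps$. By Proposition~\ref{P:planar}-$(a)$, the domains $P^k\times Q$ contain $((1-\eps)\D)^k\times B$, and $t\to0$ locally uniformly on $\D^k$. Also, $\theta\to1$ locally uniformly on $B$. It follows from the formulae for $\mathcal A$ and $\mathcal T$, and from \eqref{E:close}, that the chosen maps $\Phi_\nu$ converge locally uniformly on $\D^k\times B$ to $(z,u)\mapsto(z,u-e_1)$.

The image of this limit is $\mathcal B$, and $\B^{m+1}\subset\mathcal B\subset\sqrt m\,\B^{m+1}$. By Result~\ref{R:Hurwitz} and Step~3, the injective map $H:=\Phi_\nu-\Phi_\nu(0,e_1)$ satisfies
\[
 (1-o(1))\,\B^{m+1}\,\subset\,H(P^k\times Q)\,\subset\,(\sqrt m+o(1))\,\B^{m+1}.
\]
Hence $s_{P^k\times Q}(0,e_1)\geq1/\sqrt m-o(1)$, whereas $s_P(0)\leq5\eps$ and $s_Q(e_1)<\eps$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:optimal}-$(b)$]
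For $0<p\leq2$, the domain $E_p:=\{|z_1|^p+|z_2|^p<1\}\subset\C^2$ is balanced and pseudoconvex, and $2^{1/2-1/p}\B^2\subset E_p\subset\B^2$. Suppose $T$ is linear and $r\B^2\subset T(E_p)\subset\B^2$. The points $2^{-1/p}(1,\pm1)$ lie outside $E_p$, so the parallelogram law gives
\[
 r^2\,\leq\,2^{-2/p}\big(\|T(1,0)\|^2+\|T(0,1)\|^2\big)\,\leq\,2^{1-2/p}.
\]
By Lemma~\ref{L:balanced}, $s_{E_p}(0)=\sigma_{E_p}(0)=2^{1/2-1/p}$. This takes every value in $(0,1]$ as $p$ varies. The result now follows from \eqref{E:two_sided}.
\end{proof}

\section{The proof of Theorem~\ref{T:HHR}}\label{S:HHR}

In this section, $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{proof}[The proof of Theorem~\ref{T:HHR}]
Let $y\geq1$, and let $f:\Omega\to\D$ be injective and holomorphic with $f(iy)=0$. We apply Lemma~\ref{L:planar}-$(b)$ with $\kappa=1/2$ and $\chi_n(\zeta)=n+\zeta/2$, $n\in\Z$. Pick $p_n\in\gamma_n$. Cauchy's formula on the discs $\{|z|<N+\frac12\}$ gives, as the integer $N$ tends to infinity,
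\[
 2\pi i\,f'(iy)=-\sum_{n\in\Z}\oint_{\gamma_n}\frac{f(z)-f(p_n)}{(z-iy)^2}\,dz.
\]
By the Cauchy--Schwarz inequality,
\[
 |f'(iy)|\,\leq\,C\Big(\sum\nolimits_{n\in\Z}(n^2+y^2)^{-2}\Big)^{1/2}\leq\,Cy^{-3/2}.
\]
Lemma~\ref{L:planar}-$(a)$ then gives $s_\Omega(iy)\leq Cy^{-1/2}$. So $\Omega$ is not holomorphic homogeneous regular.

We turn to $\Omega\times\D$. In view of the automorphisms of $\D$ and the automorphisms $z\mapsto\pm z+n$ of $\Omega$, it suffices to bound $s_{\Omega\times\D}(z_0,0)$ from below when $|\re z_0|\leq1/2$ and $y:=\im z_0\geq0$.

\smallskip
\noindent\emph{Case 1: $y\leq1$.}
The map $z\mapsto1/(4z)$ sends $\Omega$ onto $\D\setminus E$ for a compact set $E\subset\D$. The points $1/(4z_0)$ under consideration lie in a fixed compact subset of $\ov\D$ that is disjoint from $E$. Composing with an automorphism of $\D$, we get $s_\Omega(z_0)\geq c$. By \eqref{E:lower}, $s_{\Omega\times\D}(z_0,0)\geq c$.

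\smallskip
\noindent\emph{Case 2: $y>1$.}
Let $q:=\lceil y\rceil$, and define $h\in\hol(\Omega)$ by
\[
 h(z):=\frac1q\sum_{j=1}^q\frac{\Gamma'}{\Gamma}(j-z)-\log q,
\]
where $\Gamma$ is Euler's gamma function. Stirling's formula and the reflection formula show that $\re(\Gamma'/\Gamma)(\zeta)-\log(1+|\zeta|)$ is bounded on $\Omega$. Thus $\re h(z)$ differs by at most $C$ from
\[
 I(z):=\frac1q\sum_{j=1}^q\log\frac{1+|j-z|}{q}.
\]
Clearly $I(z_0)\leq\log4$. If $|z|\geq2q$, then $I(z)\geq\log(|z|/2q)$. For any $z$, the $j$-th smallest of the numbers $1+|1-z|,\dots,1+|q-z|$ is at least $j/2$, so
\[
 I(z)\,\geq\,q^{-1}\log\big(q!/(2q)^q\big)\,\geq\,-\log(2e).
\]
Consequently,
\begin{equation}\label{E:h}
 |e^{-h(z_0)}|\geq c,\qquad\text{and}\qquad|e^{-h(z)}|\leq\frac{C}{1+|z|/q}\quad\text{for all }z\in\Omega.
\end{equation}

Define $F:\Omega\times\D\to\C^2$ by
\[
 F(z,w):=(2+w)\,e^{-h(z)}\Big(1,\ \frac{z-z_0}{q}\Big).
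\]
The ratio of the two components determines $z$, and the first component then determines $w$. So $F$ is injective. By \eqref{E:h}, $\|F\|\leq C$.

The disc $\{|z-z_0|<q/4\}$ lies in $\Omega$, since $q\leq2y$. Hence $\widetilde F(\zeta,w):=F(z_0+q\zeta/4,w)$ is an injective holomorphic map on $\D^2$ with
\[
 \|\widetilde F\|\leq C,\qquad|\det\widetilde F'(0)|=\tfrac12|e^{-2h(z_0)}|\geq c.
\]
By Montel's theorem and Result~\ref{R:Hurwitz}, the images of all such maps contain a ball of one fixed radius about $\widetilde F(0)$. So the image of $F-F(z_0,0)$ contains $c\B^2$ and is contained in $C\B^2$. Therefore $s_{\Omega\times\D}(z_0,0)\geq c/C$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

\bibitem{A} H.~Alexander, \emph{Extremal holomorphic imbeddings between the ball and polydisc}, Proc. Amer. Math. Soc. \textbf{68} (1978), 200--202.

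\bibitem{Be} A.~Beauville, \emph{Complex Algebraic Surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem{BBG} G.~Bharali, D.~Borah and S.~Gorai, \emph{The squeezing function: exact computations, optimal estimates, and a new application}, arXiv:2305.11145.

\bibitem{DGZ} F.~Deng, Q.~Guan and L.~Zhang, \emph{Some properties of squeezing functions on bounded domains}, Pacific J. Math. \textbf{257} (2012), 319--341.

\bibitem{F1} F.~Forstneri\v{c}, \emph{Stein domains in complex surfaces}, J. Geom. Anal. \textbf{13} (2003), 77--94; arXiv:math/0201097.

\bibitem{F2} F.~Forstneri\v{c}, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

\bibitem{GW} I.~Graham and H.~Wu, \emph{Characterizations of the unit ball $B^n$ in complex Euclidean space}, Math. Z. \textbf{189} (1985), 449--456.

\bibitem{GK} N.~Gupta and A.~Kumar, \emph{Further study of squeezing function corresponding to polydisk}, arXiv:2108.06902.

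\bibitem{GP} N.~Gupta and S.\,K.~Pant, \emph{Squeezing function corresponding to polydisk}, arXiv:2007.14363.

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, de Gruyter, 1993.

\bibitem{K} Y.~Kubota, \emph{A note on holomorphic imbeddings of the classical Cartan domains into the unit ball}, Proc. Amer. Math. Soc. \textbf{85} (1982), 65--68.

\bibitem{LSY} K.~Liu, X.~Sun and S.-T.~Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces, I}, J. Differential Geom. \textbf{68} (2004), 571--637.

\bibitem{N} S.~Nemirovski, \emph{Complex analysis and differential topology on complex surfaces}, Russian Math. Surveys \textbf{54} (1999), 729--752.

\bibitem{R} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Y} S.-K.~Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. \textbf{221} (2009), 547--569.

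\end{thebibliography}

\end{document}
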